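\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{openprob}[thm]{Open Problem}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\newcommand{\sets}{\mathsf{Set}}
\newcommand{\zf}{\mathbf{ZF}}
\newcommand{\izf}{\mathbf{IZF}}
\newcommand{\lad}{\mathbf{Lad}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\node}{\mathtt{node}}
\newcommand{\leaf}{\mathtt{leaf}}
\newcommand{\alt}{\mathtt{alt}}
\newcommand{\tg}{\mathtt{tag}}

\title{Overlap free higher inductive types in Zermelo-Fraenkel set theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

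\begin{abstract}
  We show in $\zf$ that initial algebras exist for all theories given by
  \emph{overlap free} equations. This extends Swan's theorem on image
  preserving equations to a class that also contains all finitary
  equations and all reductions, in any combination. Neither condition in
  the definition of the class can be dropped. For equations of height one
  with well orderable arities, we determine exactly when an initial
  algebra exists in Gitik's model no matter which further constructors
  are added.
\end{abstract}

\maketitle

\section{Introduction}

A higher inductive type is specified by point constructors, which build
its elements, and path constructors, which identify some of them
\cite{hottbook}. In the category $\sets$ the basic case is the initial
algebra for a family of operations, possibly of infinite arity, subject
to a family of equations. Following Fiore, Pitts and Steenkamp
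\cite{fps1}, we call these \emph{$QW$-types}. As an example, let $D$ be
generated by the operations and laws of an abelian group together with
the constructors below, where $\pi$ ranges over the transpositions of
$\omega$.
\begin{align*}
  \alt &: (\omega \to D) \to D \\
  \mathtt{swap} &: \prod_{f \colon \omega \to D} \prod_{\pi}
                  \alt(f \circ \pi) = -\alt(f)
\end{align*}
One would like to obtain $D$ as a quotient of the set of closed terms. To
define $\alt$ on that quotient, however, we have to lift a sequence of
equivalence classes to a sequence of terms, which uses choice.

Blass \cite{blass} constructed all $QW$-types from the assumption that
there are arbitrarily large regular cardinals. He also gave a theory with
no initial algebra in Gitik's model of $\zf$ \cite{gitik}, where every
limit ordinal has cofinality $\omega$.\footnote{The model is built from a
  proper class of strongly compact cardinals. All unprovability
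  statements in this paper are relative to the consistency of that
  assumption.} So a construction of all $QW$-types needs an additional
axiom. Fiore, Pitts and Steenkamp \cite{fps2} showed that the choice
principle $\mathbf{WISC}$ suffices, even constructively. For related
constructive initial algebra theorems see Pitts and Steenkamp
\cite{pittssteenkamp} and van den Berg \cite{vdberg}.

In $\zf$ alone, the best general result that we know of is due to Swan
\cite{swan}. Building on the work of Jech \cite{jech} on hereditarily
countable sets, which had also been extended by Holmes \cite{holmes}, he
constructed the $QW$-types for \emph{image preserving} equations. In such
an equation each side is one constructor applied to variables, and the
same variables occur on both sides. Every element then has a well defined
set of immediate predecessors, and the proof depends on this. It fails
for $D$, where $x = (x + y) - y$ for every $y$. Swan points out that his
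method misses even free monoids and $W$-types with reductions
\cite{swanred}, which exist for other reasons. He asks for a
generalisation of his theorem, and for one construction that accounts for
the known examples \cite[Section 7]{swan}.

In this paper we construct in $\zf$ the $QW$-types for a much larger
class of equations, which we call \emph{overlap free} (theorem
\ref{thm:main}). It contains all image preserving equations, all finitary
equations and all reductions, as well as equations that nest finitary and
infinitary constructors to any finite height. The condition applies to
each equation separately, so the equations can be combined freely, with
no assumption of confluence or normal forms. We also allow conditional
equations, and we obtain all colimits of algebras. The main new step is
lemma \ref{lem:collapse}, which replaces an infinite set of arguments by
a finite one throughout a derivation. It provides a substitute for the
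set of immediate predecessors, to which the rank argument of Jech and
Swan can be applied.

We then show that the restriction on overlaps is needed. For instance,
the single equation
$\node(x_0, x_1, \ldots) = \node(x_1, x_2, \ldots)$ on countably
branching trees has no $QW$-type in Gitik's model (theorem
\ref{thm:sharp}), although it is only one variable away from being image
preserving. For equations of this shape with well orderable arities we
find the exact dividing line (theorems \ref{thm:supports} and
\ref{thm:dichotomy}).

\section{Overlap free $QW$-types}

We work in $\zf$ throughout. A set is \emph{finite} if it is in bijection
with a natural number, and \emph{infinite} otherwise.

\begin{defn}
  A \emph{polynomial} is a family of sets $(B_a)_{a \in A}$. We call $a$
  a \emph{constructor} and $B_a$ its \emph{arity}. An \emph{algebra
    structure} on a set $X$ assigns an element $s(a, f) \in X$ to each
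  $a \in A$ and $f \colon B_a \to X$. A \emph{homomorphism}
  $u \colon (X, s) \to (Y, t)$ is a function satisfying
  $u(s(a, f)) = t(a, u \circ f)$.

  The \emph{terms} over a set $V$ of variables are generated from the
  elements of $V$ by forming $a(f)$ for any $B_a$-indexed family $f$ of
  terms.\footnote{They form a $W$-type, and so a set, without choice
    \cite{moerdijkpalmgren}.} We call $a(f)$ a \emph{compound} term, and
  $\im f$ its \emph{set of arguments}. An \emph{equation} is a pair of
  terms. The \emph{$QW$-type} for a set of equations is the initial
  object among the algebras that satisfy them.
\end{defn}

\begin{defn}
  \label{defn:overlapfree}
  Two sets \emph{overlap} if they are distinct and their intersection is
  infinite. An equation is \emph{overlap free} if
  \begin{enumerate}
  \item the set of compound subterms of its two sides is finite, and
  \item no two of these subterms have overlapping sets of arguments.
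  \end{enumerate}
\end{defn}

\begin{example}
  An image preserving equation has the form $a(l) = a'(l')$, where $l$
  and $l'$ are families of variables with $\im l = \im l'$. It is overlap
  free, since its compound subterms have the same set of arguments.
\end{example}

\begin{example}
  Finite sets overlap with nothing. Hence any equation whose constructors
  have finite arity is overlap free, and so we obtain the theories of
  monoids, groups, rings and lattices.
\end{example}

\begin{example}
  A reduction $a((x_b)_{b \in B_a}) = x_{b_0}$ has only one compound
  subterm. Hence single sorted $W$-types with reductions are overlap
  free.
\end{example}

\begin{example}
  The type $D$ from the introduction is overlap free. So is each of the
  following equations, where $\vec{x}$ and $\vec{y}$ are disjoint
  infinite sequences of variables.
  \begin{align*}
    x_n \vee a(\vec{x}) &= a(\vec{x}) &
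    a(\vec{x}) \cdot a(\vec{y}) &= a(\vec{y}) \cdot a(\vec{x}) \\
    p_n(a(\vec{x})) &= x_n &
    a(a(\vec{x}), y_0, y_1, \ldots) &= y_0 \cdot a(\vec{x}) \cdot y_0^{-1}
  \end{align*}
  None of these is finitary, image preserving or a reduction.
\end{example}

It will be convenient to prove the theorem for a more general kind of
axiom.

\begin{defn}
  A \emph{clause} is an implication
  \begin{equation}
    \label{eq:clause}
    a_1(l_1) = y_1 \;\wedge\; \cdots \;\wedge\; a_k(l_k) = y_k
    \quad\Longrightarrow\quad z = z'
  \end{equation}
  where $k < \omega$, each $l_i$ is a $B_{a_i}$-indexed family of
  variables, and $y_i$, $z$ and $z'$ are variables. We write $U_i$ for
  $\im l_i$ and $V$ for the set of all variables that occur. The clause
  is \emph{overlap free} if no two of the sets $U_i$ overlap. It
  \emph{holds} in $(X, s)$ if $h(z) = h(z')$ for every
  $h \colon V \to X$ such that $s(a_i, h \circ l_i) = h(y_i)$ for all
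  $i$.
\end{defn}

\begin{prop}
  \label{prop:flatten}
  Each overlap free equation is equivalent to a canonical overlap free
  clause.
\end{prop}

\begin{proof}
  Given $\tau = \tau'$, introduce a variable $v_\sigma$ for each subterm
  $\sigma$. Take one premise $a((v_{f(b)})_{b \in B_a}) = v_{a(f)}$ for
  each compound subterm $a(f)$, and take $v_\tau = v_{\tau'}$ as the
  conclusion. By definition \ref{defn:overlapfree} this is an overlap
  free clause. An assignment satisfies the premises exactly when it is
  obtained by evaluating every subterm under an assignment of the
  original variables.
\end{proof}

\section{A bound on ranks}

Given a polynomial $(B_a)_{a \in A}$, let $\kappa$ be the least infinite
ordinal onto which no $B_a$ can be mapped. It exists by Hartogs' theorem
applied to the power set of $\bigcup_a B_a$, and it is a cardinal. Call a
set \emph{small} if it is contained in a finite union of surjective
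images of arities. An image of a small set is small. A small set of
ordinals is a finite union of sets of cardinality less than $\kappa$, and
so its order type is less than $\kappa$.

The following is the argument of Jech \cite{jech}, as adapted by Swan
\cite[Section 5]{swan}. We include it since we need it in an abstract
form.

\begin{prop}
  \label{prop:jech}
  Let $Z$ be a set. Suppose that each $x \in Z$ is assigned an ordinal
  $\rho(x)$ and a small set $C(x) \subseteq Z$, such that
  \begin{equation*}
    \rho(x) = \sup \{ \rho(y) + 1 \mid y \in C(x) \}.
  \end{equation*}
  Then $\rho(x) < \kappa^+$ for all $x \in Z$.
\end{prop}

\begin{proof}
  For each finite sequence $\sigma \in \kappa^{<\omega}$ we define an
  ordinal valued function $\rho_\sigma$ on $Z$. For the empty sequence we
  take $\rho$. For $\xi < \kappa$, let $\rho_{\xi\sigma}(x)$ be the
  $\xi$th element of $\{ \rho_\sigma(y) \mid y \in C(x) \}$ in increasing
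  order, or $0$ if there is none. This set is small, so each of its
  elements is $\rho_{\xi\sigma}(x)$ for some $\xi < \kappa$.

  We show by induction on $\rho(x)$ that every $\beta \leq \rho(x)$ has
  the form $\rho_\sigma(x)$. For $\beta = \rho(x)$ we use the empty
  sequence. Otherwise $\beta \leq \rho(y)$ for some $y \in C(x)$. Then
  $\beta = \rho_\sigma(y)$ for some $\sigma$, and so
  $\beta = \rho_{\xi\sigma}(x)$ for some $\xi$. Since $\zf$ proves that
  $\kappa^{<\omega}$ is in bijection with $\kappa$, the ordinal $\rho(x)$
  has cardinality at most $\kappa$.
\end{proof}

\section{Extending partial algebras}
\label{sec:partial}

In this section and the next we fix a polynomial and a set of overlap
free clauses, and by an \emph{algebra} we mean one in which the clauses
hold. We will approximate algebras by partial algebras, as is standard in
universal algebra. The particular feature of ours is that whether
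$s(a, f)$ is defined depends only on the image of $f$. We write $\Inf(X)$
for the set of infinite subsets of $X$.

\begin{defn}
  A \emph{partial algebra} $(X, \cS, s)$ consists of a set $X$, a family
  $\cS \subseteq \Inf(X)$, and elements $s(a, f) \in X$, defined for
  exactly those $f \colon B_a \to X$ whose image is finite or belongs to
  $\cS$. We require each clause \eqref{eq:clause} to hold for those $h$
  for which all the $s(a_i, h \circ l_i)$ are defined. A
  \emph{homomorphism} to an algebra is a function that preserves
  $s(a, f)$ whenever it is defined.
\end{defn}

An algebra is thus the same as a partial algebra with $\cS = \Inf(X)$.

\begin{defn}
  For a set $X$ and $\cS \subseteq \Inf(X)$, let $T(X, \cS)$ be the least
  set of terms over $X$ that contains $X$, and contains $a(f)$ whenever
  the image of $f \colon B_a \to T(X, \cS)$ is finite or belongs to
  $\cS$. We write $T(X)$ for $T(X, \Inf(X))$.

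  A \emph{congruence} on $T = T(X, \cS)$ is an equivalence relation
  $\equiv$ satisfying the following.
  \begin{enumerate}
  \item[(C1)] If $f, g \colon B_a \to T$ have finite images and
    $f(b) \equiv g(b)$ for all $b$, then $a(f) \equiv a(g)$.
  \item[(C2)] For each clause \eqref{eq:clause} and $h \colon V \to T$,
    if $a_i(h \circ l_i) \in T$ and $a_i(h \circ l_i) \equiv h(y_i)$ for
    all $i$, then $h(z) \equiv h(z')$.
  \end{enumerate}
\end{defn}

\begin{lemma}
  \label{lem:eval}
  Let $\cS \subseteq \Inf(X)$, let $(Y, \cS_Y, t)$ be a partial algebra,
  and let $u \colon X \to Y$ map each member of $\cS$ onto a finite set
  or a member of $\cS_Y$. Then $u$ extends to
  $\hat{u} \colon T(X, \cS) \to Y$ with
  $\hat{u}(a(f)) = t(a, \hat{u} \circ f)$, and the kernel of $\hat{u}$ is
  a congruence.
\end{lemma}

\begin{proof}
  We define $\hat{u}$ by recursion on terms. The hypothesis ensures that
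  $t(a, \hat{u} \circ f)$ is always defined. Condition (C1) is immediate,
  and for (C2) we apply the clause in $Y$ to $\hat{u} \circ h$.
\end{proof}

\begin{lemma}
  \label{lem:quotient}
  Let $\equiv$ be a congruence on $T(X)$ that does not identify distinct
  elements of $X$, and regard $X$ as a subset of $P := T(X)/{\equiv}$.
  Then $P$ is a partial algebra with family $\Inf(X)$, in which
  \begin{equation}
    \label{eq:quotient}
    s(a, ([f(b)])_{b \in B_a}) = [a(f)]
    \qquad \text{for all } a(f) \in T(X).
  \end{equation}
  For any algebra $Y$, restriction to $X$ is a bijection from the
  homomorphisms $P \to Y$ to the functions $u \colon X \to Y$ for which
  $\hat{u}$ is constant on equivalence classes.
\end{lemma}

\begin{proof}
  Let $g \colon B_a \to P$. If $\im g$ is finite, then by making finitely
  many choices we can lift $g$ to some $f \colon B_a \to T(X)$ with
  finite image. We put $s(a, g) := [a(f)]$, which by (C1) does not depend
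  on the lift. If $\im g \in \Inf(X)$, we put $s(a, g) := [a(g)]$. This
  gives \eqref{eq:quotient}, and every defined value of $s$ arises in
  that way.

  Suppose that $h \colon V \to P$ makes the premises of a clause defined
  and true. Each $h(U_i)$ is finite or contained in $X$, so $h$ takes
  only finitely many values outside $X$. Choose a representative for each
  of these values, and let the elements of $X$ represent themselves. This
  lifts $h$ to $\tilde{h} \colon V \to T(X)$ such that each
  $a_i(\tilde{h} \circ l_i)$ lies in $T(X)$. By \eqref{eq:quotient} we
  have $a_i(\tilde{h} \circ l_i) \equiv \tilde{h}(y_i)$, and so
  $h(z) = h(z')$ by (C2).

  Finally, by \eqref{eq:quotient} and induction on terms, a homomorphism
  extending $u$ must send $[\tau]$ to $\hat{u}(\tau)$. Whenever this
  assignment is well defined, it is a homomorphism.
\end{proof}

For the rest of the section we fix a partial algebra $(X, \cS, s)$. Our
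aim is to adjoin freely the missing values $s(a, f)$ for
$f \colon B_a \to X$.

\begin{defn}
  Let $\cS \subseteq \cS' \subseteq \Inf(X)$. A congruence $\equiv$ on
  $T(X, \cS')$ \emph{respects $s$} if $a(f) \equiv s(a, f)$ whenever
  $f \colon B_a \to X$ and $s(a, f)$ is defined. We write $\approx$ for
  the least congruence on $T(X)$ that respects $s$.

  Given a function $r \colon X \to X$ with finite image, we define the
  \emph{collapse} $\theta_r \colon T(X) \to T(X, \cS')$ by
  $\theta_r(x) := x$ for $x \in X$, and
  \begin{equation*}
    \theta_r(a(f)) :=
    \begin{cases}
      a(r \circ f) & \im f \in \Inf(X) \setminus \cS' \\
      a(\theta_r \circ f) & \text{otherwise.}
    \end{cases}
  \end{equation*}
  A statement holds for \emph{almost all $r$} if there is a finite
  $K \subseteq X$ such that it holds for every $r \colon X \to X$ that
  has finite image and fixes $K$ pointwise.
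\end{defn}

Observe that $\theta_r$ is the identity on $T(X, \cS')$. If each of
finitely many statements holds for almost all $r$, then so does their
conjunction. Also, a statement that holds for almost all $r$ holds for
some $r$, since we can send all of $X \setminus K$ to a single point.

The next lemma is the only place where we use the absence of overlaps.

\begin{lemma}
  \label{lem:collapse}
  Let $\cS \subseteq \cS' \subseteq \Inf(X)$, and let $\equiv$ be a
  congruence on $T(X, \cS')$ that respects $s$. If $\tau \approx \tau'$,
  then $\theta_r(\tau) \equiv \theta_r(\tau')$ for almost all $r$.
\end{lemma}

\begin{proof}
  Write $\tau \sim \tau'$ for the conclusion. It suffices to show that
  $\sim$ is a congruence on $T(X)$ that respects $s$. By the observations
  above it is an equivalence relation and it respects $s$.

  For (C1), let $f$ and $g$ have finite images, with $f(b) \sim g(b)$ for
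  all $b$. There are only finitely many pairs $(f(b), g(b))$. Hence for
  almost all $r$ we have $\theta_r(f(b)) \equiv \theta_r(g(b))$ for all
  $b$ at once, and (C1) for $\equiv$ gives
  $\theta_r(a(f)) \equiv \theta_r(a(g))$.

  For (C2), take a clause and $h \colon V \to T(X)$ such that
  $a_i(h \circ l_i) \in T(X)$ and $a_i(h \circ l_i) \sim h(y_i)$ for all
  $i$. Since the clause is overlap free, the following set is finite.
  \begin{equation*}
    V_0 := \{ y_1, \ldots, y_k, z, z' \} \cup
    \bigcup \{ U_i \cap U_j \mid U_i \neq U_j \}
  \end{equation*}
  So almost every $r$ fixes $h(V_0) \cap X$ pointwise and satisfies
  \begin{equation}
    \label{eq:premises}
    \theta_r(a_i(h \circ l_i)) \equiv \theta_r(h(y_i))
    \qquad (1 \leq i \leq k).
  \end{equation}
  We show that $\theta_r(h(z)) \equiv \theta_r(h(z'))$ for each such $r$.

  Let $I$ be the set of $i$ such that
  $h(U_i) \in \Inf(X) \setminus \cS'$, and let
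  $U := \bigcup_{i \in I} U_i$. Then $h(U) \subseteq X$, so we can define
  $h' \colon V \to T(X, \cS')$ by
  \begin{equation*}
    h'(v) :=
    \begin{cases}
      r(h(v)) & v \in U \\
      \theta_r(h(v)) & v \notin U.
    \end{cases}
  \end{equation*}
  For $v \in U \cap V_0$, the element $h(v)$ is fixed by both $r$ and
  $\theta_r$. Hence $h'$ agrees with $\theta_r \circ h$ on $V_0$, as well
  as outside $U$.

  We claim that $a_i(h' \circ l_i) = \theta_r(a_i(h \circ l_i))$ for all
  $i$. If $i \in I$, then both sides are $a_i(r \circ h \circ l_i)$. If
  $i \notin I$, then for each $j \in I$ we have $h(U_i) \neq h(U_j)$, and
  so $U_i \neq U_j$. It follows that $U_i \cap U \subseteq V_0$, and both
  sides are $a_i(\theta_r \circ h \circ l_i)$.

  Therefore \eqref{eq:premises} says that
  $a_i(h' \circ l_i) \equiv h'(y_i)$ for all $i$. By (C2) for $\equiv$ we
  get $h'(z) \equiv h'(z')$. Since $z, z' \in V_0$, this is the required
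  statement.
\end{proof}

\begin{lemma}
  \label{lem:plus}
  The relation $\approx$ does not identify distinct elements of $X$.
  Hence $X^+ := T(X)/{\approx}$ is a partial algebra with family
  $\Inf(X)$. Its operations extend those of $X$, and every homomorphism
  from $X$ to an algebra extends uniquely to $X^+$.
\end{lemma}

\begin{proof}
  Lemma \ref{lem:eval} for the identity on $X$ gives an evaluation map
  $T(X, \cS) \to X$, whose kernel is a congruence that respects $s$. We
  apply lemma \ref{lem:collapse} to this kernel, with $\cS' = \cS$. If
  $x, x' \in X$ and $x \approx x'$, then for some $r$ the terms
  $\theta_r(x) = x$ and $\theta_r(x') = x'$ have the same value, and so
  $x = x'$.

  We can now apply lemma \ref{lem:quotient}. The operations of $X^+$
  extend those of $X$ because $\approx$ respects $s$. If $u$ is a
  homomorphism from $X$ to an algebra, then the kernel of $\hat{u}$ is a
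  congruence on $T(X)$ that respects $s$, and so contains $\approx$.
\end{proof}

\begin{defn}
  For $\tau \in T(X)$, let $N(\tau)$ be the set of those
  $S \in \Inf(X) \setminus \cS$ that occur as the set of arguments of a
  subterm of $\tau$.
\end{defn}

By induction on terms, $N(\tau)$ is finite. Each of its members is an
image of an arity, so $\bigcup N(\tau)$ is small.

\begin{lemma}
  \label{lem:least}
  For each $x \in X^+$, the sets $N(\tau)$, for $\tau$ representing $x$,
  have a least member under inclusion. We denote it by $N(x)$. If
  $x \notin X$, then $N(x)$ is not empty.
\end{lemma}

\begin{proof}
  Let $\tau$ and $\tau'$ represent $x$. We apply lemma \ref{lem:collapse}
  with $\cS' := \cS \cup N(\tau')$, taking $\equiv$ to be the restriction
  of $\approx$. For some $r$ we get
  $\theta_r(\tau) \approx \theta_r(\tau') = \tau'$. By the definition of
  the collapse, $N(\theta_r(\tau)) = N(\tau) \cap N(\tau')$. So the
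  finite sets in question are closed under binary intersection, and one
  of least cardinality is contained in all the others.

  If $N(\tau)$ is empty, then $\tau \in T(X, \cS)$. By induction on
  terms, using (C1) and that $\approx$ respects $s$, such a term is
  equivalent to its value in $X$.
\end{proof}

\section{The construction of overlap free $QW$-types}

We now iterate the operation $X \mapsto X^+$, starting from an arbitrary
partial algebra $P$.

\begin{defn}
  We define partial algebras $Q(\alpha)$, with families $\cS_\alpha$, by
  recursion. Let $Q(0) := P$ and $Q(\alpha + 1) := Q(\alpha)^+$, renaming
  elements in a canonical way so that $Q(\alpha)$ is a subset of
  $Q(\alpha + 1)$. Thus $\cS_{\alpha + 1} = \Inf(Q(\alpha))$. At a limit
  ordinal we take the union of the earlier sets, of their families and of
  their operations.
\end{defn}

To see that the union is a partial algebra, note that each finite subset
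is contained in an earlier stage. Moreover, an instance of a clause whose
premises are defined involves only finitely many members of the family
and finitely many further elements. So it is already such an instance at
an earlier stage.

\begin{defn}
  For $x \in Q(\alpha) \setminus P$, let $\rk(x)$ be the ordinal $\beta$
  such that $x \in Q(\beta + 1) \setminus Q(\beta)$. Computing $N(x)$ in
  $Q(\beta)^+$, we define
  \begin{equation*}
    C(x) := \Bigl( \bigcup N(x) \Bigr) \setminus P.
  \end{equation*}
\end{defn}

\begin{lemma}
  \label{lem:rank}
  Every $x \in Q(\alpha) \setminus P$ satisfies $\rk(x) < \kappa^+$.
\end{lemma}

\begin{proof}
  Let $\beta := \rk(x)$ and
  $\gamma := \sup \{ \rk(y) + 1 \mid y \in C(x) \}$. The set $C(x)$ is
  small, so by proposition \ref{prop:jech} it suffices to show that
  $\beta = \gamma$. Since $C(x) \subseteq Q(\beta)$, we have
  $\gamma \leq \beta$. By lemma \ref{lem:least} there is some
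  $S \in N(x)$, and it is an infinite subset of $Q(\gamma)$. If
  $\gamma < \beta$, then $S \in \cS_{\gamma + 1} \subseteq \cS_\beta$,
  contrary to the definition of $N(x)$.
\end{proof}

\begin{lemma}
  \label{lem:completion}
  $Q(\kappa^+ + 1)$ is an algebra, and every homomorphism from $P$ to an
  algebra extends uniquely to it.
\end{lemma}

\begin{proof}
  By lemma \ref{lem:rank}, $Q(\kappa^+ + 1)$ has the same elements as
  $Q(\kappa^+)$. Its family $\Inf(Q(\kappa^+))$ therefore consists of all
  its infinite subsets, so its operations are total. Homomorphisms extend
  uniquely to each $Q(\alpha)$ by induction, using lemma \ref{lem:plus}
  at successors and taking unions at limits.
\end{proof}

It remains to supply $P$. A \emph{presentation} is a set $G$ of
generators together with a set of \emph{relations}, which are arbitrary
pairs of terms over $G$. An \emph{interpretation} in an algebra $Y$ is a
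function $G \to Y$ under which both sides of each relation have the same
value. The algebra \emph{presented} is one with a universal
interpretation.

\begin{thm}
  \label{thm:main}
  For any polynomial and any set of overlap free equations and clauses,
  every presentation presents an algebra. In particular, all overlap free
  $QW$-types exist in $\sets$, and the category of algebras has free
  algebras and all small colimits.
\end{thm}

\begin{proof}
  By proposition \ref{prop:flatten} we may assume that we are given only
  clauses. By adding a generator for each subterm of a relation, we may
  assume that each relation has the form $g = g'$ or $a(f) = g$, with
  $g, g' \in G$ and $f \colon B_a \to G$.

  Let $X$ be the quotient of $G$ that identifies two generators when they
  have the same value under every interpretation. Each interpretation
  gives a function $u \colon X \to Y$. For $\tau, \tau' \in T(X)$, put
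  $\tau \equiv \tau'$ if $\hat{u}(\tau) = \hat{u}(\tau')$ for all such
  $u$. Both equivalence relations are sets by separation. By lemma
  \ref{lem:eval}, $\equiv$ is a congruence, and by construction it does
  not identify distinct elements of $X$. So lemma \ref{lem:quotient}
  gives a partial algebra $P := T(X)/{\equiv}$.

  The two sides of each relation determine equivalent elements of $T(X)$.
  Hence a function $u \colon X \to Y$ comes from an interpretation if and
  only if $\hat{u}$ is constant on equivalence classes. By lemmas
  \ref{lem:quotient} and \ref{lem:completion}, interpretations in $Y$
  correspond bijectively to homomorphisms $Q(\kappa^+ + 1) \to Y$, by
  composition with the evident map $G \to Q(\kappa^+ + 1)$.

  The $QW$-type is given by the empty presentation, and free algebras by
  presentations without relations. The colimit of a diagram is presented
  by the disjoint union of its algebras, with relations recording their
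  operations and the maps of the diagram.
\end{proof}

\section{Equations of height one}

An equation has \emph{height one} if it has the form $a(l) = a'(l')$ for
families of variables $l$ and $l'$. We place no condition on their
images. For such equations there is a sufficient condition that tolerates
some overlaps. We will see in the next section that it cannot be
improved.

Fix a set $E$ of equations of height one. For a set $X$, let $F(X)$ be
the quotient of $\sum_{a \in A} X^{B_a}$ that identifies $(a, h \circ l)$
with $(a', h \circ l')$, for each equation and each assignment $h$ of its
variables in $X$. Then $F$ is a functor, and algebra structures on $X$
that satisfy $E$ correspond to functions $F(X) \to X$. Note that $F$
preserves injections with non empty domain, since they have retractions.

\begin{defn}
  Let $X$ be a set with a base point $*$, and let $p \in F(X)$. A
  \emph{support} of $p$ is a set $S \subseteq X$ containing $*$ such that
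  $p$ has a representative $(a, f)$ with $\im f \subseteq S$. We say that
  $E$ \emph{has least supports} if for every pointed set $X$, each
  $p \in F(X)$ has a least support.
\end{defn}

\begin{example}
  Any set of image preserving equations has least supports. So does the
  equation $a(x, x, y_0, y_1, \ldots) = a'(y_0, y_1, \ldots)$ for
  distinct constructors $a$ and $a'$, although it is not overlap free.
\end{example}

The next lemma is standard. Its first part goes back to Trnkov\'a
\cite{trnkova}.

\begin{lemma}
  \label{lem:supports}
  Let $X$ be a pointed set and $p \in F(X)$.
  \begin{enumerate}
  \item The supports of $p$ are closed under supersets and binary
    intersections.
  \item If $g, g' \colon X \to Y$ agree on a support of $p$, then
    $F(g)(p) = F(g')(p)$.
  \item If $j \colon X \to Y$ is an injection of pointed sets, then $S$
    is a support of $F(j)(p)$ if and only if $j^{-1}(S)$ is a support of
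    $p$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For $S$ containing $*$, let $r_S$ fix $S$ and send everything else to
  $*$. Then $S$ is a support of $p$ exactly when $F(r_S)(p) = p$. Closure
  under supersets is clear. The remaining claims follow respectively from
  $r_S \circ r_{S'} = r_{S \cap S'}$, from
  $g \circ r_S = g' \circ r_S$, and from
  $r_S \circ j = j \circ r_{j^{-1}(S)}$ together with the injectivity of
  $F(j)$.
\end{proof}

The proof of the following is close to that in \cite{swan}, with least
supports in place of images.

\begin{thm}
  \label{thm:supports}
  If $E$ has least supports, then its $QW$-type exists.
\end{thm}

\begin{proof}
  Consider Ad\'amek's chain \cite{adamek} for the free algebra on one
  generator, given by $X_0 := \{*\}$,
  $X_{\alpha + 1} := \{*\} + F(X_\alpha)$ and colimits at limit ordinals.
  Its connecting maps are injective by induction, and we treat them as
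  inclusions. For $x \in X_{\beta + 1} \setminus X_\beta$, put
  $\rho(x) := \beta$, and let $C(x)$ be the least support of
  $x \in F(X_\beta)$ with $*$ removed. This is a small set. For
  $\gamma \leq \beta$ we have $x \in X_{\gamma + 1}$ if and only if
  $C(x) \subseteq X_\gamma$. Hence
  $\rho(x) = \sup \{ \rho(y) + 1 \mid y \in C(x) \}$, and proposition
  \ref{prop:jech} gives $X_{\kappa^+} = X_{\kappa^+ + 1}$.

  So $X_{\kappa^+}$ is an algebra, and by recursion along the chain it
  has a homomorphism to every non empty algebra. Let $W$ be its least
  subalgebra. There is at most one homomorphism from $W$ to a given
  algebra, since equalisers are subalgebras. If $W$ is empty, there is
  trivially one. Otherwise some constructor has empty arity, so every
  algebra is non empty, and we restrict a homomorphism out of
  $X_{\kappa^+}$.
\end{proof}

\section{Overlapping equations in Gitik's model}

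Blass' counterexample uses only that every limit ordinal has a cofinal
sequence. We will use more, namely that in Gitik's model such sequences
can be chosen simultaneously up to finite changes.

\begin{defn}
  A \emph{ladder} on an ordinal $\beta > 0$ is a non decreasing function
  $c \colon \omega \to \beta$ with $\sup_n (c(n) + 1) = \beta$. We write
  $\lad$ for the following statement. For every ordinal $\alpha$ there is
  a family $(L_\beta)_{0 < \beta \leq \alpha}$ such that $L_\beta$ is a
  non empty set of ladders on $\beta$, any two of which agree at all but
  finitely many $n$.
\end{defn}

We rely on the following facts about the construction in \cite{gitik};
see also \cite{adk} and \cite{schuerz}. The model is a symmetric
extension $N$ of a model $M$ of $\mathbf{ZFC}$, and it satisfies $\zf$.
For each uncountable regular cardinal $\gamma$ of $M$, the forcing adds
an injective function $g_\gamma \colon \omega \to \gamma$ with cofinal
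image. Each symmetry is given by permutations $\pi_\gamma$ of the
ordinals $\gamma$, each moving only finitely many points, where
$\pi_\gamma$ acts on the values of $g_\gamma$. A name is symmetric if it
is fixed by all symmetries that are trivial on a suitable finite set of
coordinates $\gamma$.

\begin{prop}
  $\lad$ holds in Gitik's model.
\end{prop}

\begin{proof}
  Let $O_\gamma$ be the set of functions $\pi \circ g_\gamma$, where
  $\pi$ is a permutation of $\gamma$ moving finitely many points. The
  canonical names of these functions are hereditarily symmetric, and
  every symmetry permutes them. So the resulting name for the family
  $(O_\gamma)_{\gamma \leq \alpha}$ is hereditarily symmetric, and the
  family belongs to $N$. Since $g_\gamma$ is injective, any two members
  of $O_\gamma$ agree almost everywhere. Let $O_\omega$ consist of the
  identity function.

  Working in $M$, choose for each limit ordinal $\beta \leq \alpha$ an
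  increasing cofinal map $e_\beta \colon \gamma \to \beta$, where
  $\gamma$ is the cofinality of $\beta$ in $M$. Let $L_\beta$ consist of
  the ladders $n \mapsto \max_{m \leq n} e_\beta(g(m))$ for
  $g \in O_\gamma$. These agree almost everywhere, since any finitely
  many values of a cofinal sequence in $\beta$ are eventually exceeded.
  For successor ordinals we take the constant ladder.
\end{proof}

The remaining results are theorems of $\zf + \lad$.

\begin{lemma}
  \label{lem:noinitial}
  Assume $\lad$, and consider a set of equations over a polynomial that
  has a constant $\leaf$. Suppose the following.
  \begin{enumerate}
  \item Each algebra $W$ has an operation $\ell \colon W^\omega \to W$,
    preserved by homomorphisms, whose value is unaffected by changing
    finitely many arguments.
  \item For each ordinal $\alpha$ there is an algebra $W_\alpha$ with an
    injection $m \colon \alpha + 1 \to W_\alpha$, such that
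    $m(0) = \leaf$ and $\ell(m \circ c) = m(\beta)$ whenever $c$ is a
    ladder on $\beta \leq \alpha$.
  \end{enumerate}
  Then there is no initial algebra.
\end{lemma}

\begin{proof}
  Suppose that $W$ is initial. Given $\alpha$, take
  $(L_\beta)_{0 < \beta \leq \alpha}$ as in $\lad$. Define
  $w \colon \alpha + 1 \to W$ recursively by $w(0) := \leaf$ and
  $w(\beta) := \ell(w \circ c)$ for $c \in L_\beta$, which does not
  depend on $c$. By induction, the homomorphism $W \to W_\alpha$ sends
  $w(\beta)$ to $m(\beta)$, so $w$ is injective. Thus every ordinal
  injects into $W$, contradicting Hartogs' theorem.
\end{proof}

\begin{thm}
  \label{thm:sharp}
  Assume $\lad$, and let $\leaf$ and $\node$ have arities $0$ and
  $\omega$.
  \begin{enumerate}
  \item There is no $QW$-type for the equation
    \begin{equation}
      \label{eq:shift}
      \node(x_0, x_1, x_2, \ldots) = \node(x_1, x_2, x_3, \ldots).
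    \end{equation}
  \item Let $U$ and $U'$ be any overlapping well orderable sets, and add
    constructors $a$ and $a'$ of these arities. Then there are two image
    preserving equations which, together with
    $a((x_u)_{u \in U}) = a'((x_u)_{u \in U'})$, have no $QW$-type.
  \end{enumerate}
\end{thm}

\begin{proof}
  In both parts we apply lemma \ref{lem:noinitial} with $\ell := \node$.
  By iterating \eqref{eq:shift} we see that $\node$ is unaffected by
  finite changes. For $W_\alpha$ we take $\alpha + 1$, with $m$ the
  identity, $\leaf := 0$ and
  \begin{equation*}
    \node(f) := \min \Bigl( \alpha,\;
    \min_{k < \omega} \sup_{n \geq k} (f(n) + 1) \Bigr).
  \end{equation*}
  This satisfies \eqref{eq:shift} and sends each ladder on
  $\beta \leq \alpha$ to $\beta$, which proves the first part.

  For the second, we may assume by symmetry that there is some
  $u_0 \in U \setminus U'$. Take $\nu \colon U \cup U' \to \omega$ with
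  $\nu^{-1}(0) = \{u_0\}$ and $\nu(U \cap U') = \omega \setminus \{0\}$.
  The equations
  \begin{equation*}
    a((x_{\nu(u)})_{u \in U}) = \node(x_0, x_1, \ldots), \qquad
    a'((x_{\nu(u)})_{u \in U'}) = \node(x_1, x_2, \ldots)
  \end{equation*}
  are image preserving, and with the given equation they imply
  \eqref{eq:shift}. All three hold in $W_\alpha$ if we define both $a(f)$
  and $a'(f)$ to be
  \begin{equation*}
    \min \Bigl( \alpha,\; \min_{k < \omega}
    \sup \{ f(u) + 1 \mid u \in U \cap U',\ \nu(u) \geq k \} \Bigr).
    \qedhere
  \end{equation*}
\end{proof}

\begin{rmk}
  \label{rmk:finite}
  The first condition in definition \ref{defn:overlapfree} is needed too.
  Add a unary constructor $i$ with $i(x) = x$, and write \eqref{eq:shift}
  as $\node(x_0, x_1, \ldots) = \node(i(x_1), i(x_2), \ldots)$. No two
  sets of arguments now overlap, but the category of algebras is
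  unchanged.
\end{rmk}

We can now give the converse to theorem \ref{thm:supports}.

\begin{thm}
  \label{thm:dichotomy}
  Assume $\lad$. Let $E$ be a set of equations of height one over a
  polynomial whose arities are well orderable. The following are
  equivalent.
  \begin{enumerate}
  \item $E$ has least supports.
  \item $E$ has a $QW$-type over every polynomial obtained by adding
    further constructors.
  \end{enumerate}
\end{thm}

\begin{proof}
  Adding constructors that occur in no equation preserves the existence
  of least supports. So the first statement implies the second by theorem
  \ref{thm:supports}.

  Conversely, suppose that $p \in F(X)$ has no least support. By lemma
  \ref{lem:supports}(3) we may replace $X$ with $\im f \cup \{*\}$, for a
  representative $(a, f)$ of $p$, and so assume that $X$ is well ordered.
  Call $Z \subseteq X$ \emph{negligible} if $X \setminus Z$ is a support
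  of $p$. The negligible sets are closed under subsets and finite unions.
  Their union is not negligible, although all of its finite subsets are.
  Let $Z$ be the shortest initial segment of this union that is not
  negligible. Then $* \notin Z$, and the order type of $Z$ is a limit
  ordinal, which has cofinality $\omega$ by $\lad$. Hence $Z$ is a
  disjoint union of negligible sets $Z_n$ for $n < \omega$.

  We add a constant $\leaf$, and a unary constructor $\tg_x$ for each
  $x \in X$. Let $W$ be an algebra, with the original constructors given
  by $t \colon F(W) \to W$. For $w \in W^\omega$ we put
  $\ell(w) := t(F(g_w)(p))$, where $g_w \colon X \to W$ is defined by
  \begin{equation*}
    g_w(x) :=
    \begin{cases}
      \tg_x(w(n)) & x \in Z_n \\
      \tg_x(\leaf) & x \notin Z.
    \end{cases}
  \end{equation*}
  Homomorphisms preserve $\ell$. A finite change to $w$ alters $g_w$ only
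  on a negligible set, so by lemma \ref{lem:supports}(2) it does not
  affect $\ell(w)$.

  It remains to check the second condition of lemma \ref{lem:noinitial}.
  Let $W_\alpha := (\alpha + 1) \times X$, with base point
  $\leaf := (0, *)$. Put $\tg_x(\beta, x') := (\beta, x)$ and
  $m(\beta) := (\beta, *)$. Write $S_\gamma$ for
  $(\gamma \times X) \cup \{ (0, *) \}$. For $q \in F(W_\alpha)$ we put
  $t(q) := (\gamma, *)$, where $\gamma \leq \alpha$ is least such that
  $S_\gamma$ is a support of $q$, and $\gamma := \alpha$ if there is no
  such ordinal. Since $t$ is defined on $F(W_\alpha)$, the equations $E$
  hold.

  Let $c$ be a ladder on $\beta \leq \alpha$, and let
  $g := g_{m \circ c}$. Then $g$ sends $x \in Z_n$ to $(c(n), x)$ and
  $x \notin Z$ to $(0, x)$, so it is an injection of pointed sets. The
  set $g^{-1}(S_\beta)$ is all of $X$. For $\gamma < \beta$, the set
  $g^{-1}(S_\gamma)$ is disjoint from all but finitely many $Z_n$. It is
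  therefore not a support of $p$, since otherwise $Z$ would be
  negligible. By lemma \ref{lem:supports}(3) we conclude that
  $\ell(m \circ c) = (\beta, *) = m(\beta)$.
\end{proof}

\section{Conclusion}

In $\zf$, infinitary constructors can be combined with arbitrary finitary
algebra, provided that each equation has finitely many compound subterms
and their sets of arguments do not overlap. The elements of the resulting
type need not have normal forms or immediate predecessors. It is enough
that each new element depends on a least finite family of new infinite
sets of arguments.

\subsection{The scope of the construction}

Theorem \ref{thm:main} gives one construction for the three kinds of
example contrasted in \cite[Section 7]{swan}, namely image preserving
$QW$-types, free monoids and (single sorted) $W$-types with reductions.
It also covers all their combinations. By theorem \ref{thm:sharp} and
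remark \ref{rmk:finite}, neither of its hypotheses can be removed.

It does not cover every $QW$-type that exists in $\zf$. Indeed, no class
of theories that is closed under adding constructors can do so. For
example, equation \eqref{eq:shift} has the empty set as its initial
algebra until we add the constant $\leaf$.

\subsection{Open problems}

Our proof distinguishes finite from infinite images, and proposition
\ref{prop:jech} uses that the ordinals are linearly ordered. We therefore
do not answer Swan's question whether image preserving $QW$-types exist
under $\izf$. Two further questions arise in the classical setting.

When there are infinitely many sorts, a map $r$ as in lemma
\ref{lem:collapse} cannot in general both preserve sorts and have finite
image.

\begin{openprob}
  Does theorem \ref{thm:main} extend to the indexed $QW$-types of
  \cite{fps2}?
\end{openprob}

Our counterexamples use $\lad$, whereas that of Blass needs only the
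absence of uncountable regular cardinals.

\begin{openprob}
  Is it consistent with $\zf$ that every limit ordinal has cofinality
  $\omega$, and yet every set of equations of height one has a $QW$-type?
\end{openprob}

\end{document}
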